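\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact threshold for trains of bright solitons in the impurity component of a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when impurities in a quasi-one-dimensional Bose-Einstein condensate form stationary bright solitons and soliton trains. The condensate equation keeps its kinetic energy and its full nonlinearity, and the impurity-boson coupling has any strength and either sign. The thermal cloud is either static or follows the anomalous density locally. A single bright soliton exists for every impurity number, with no threshold on the anomalous correlations. At any binding energy that the host can sustain, a train of $N\ge2$ solitons exists if and only if the impurity wave function decays faster than the deformation of the host. This threshold is the same for all $N$. For a static cloud and repulsive coupling it can be reached exactly when $m_Ig_{IB}>2\beta m_Bg_B$, where $\beta g_B$ is the renormalized boson-boson coupling. At strong repulsion the largest number of solitons in a stationary train grows as the square of the impurity-boson scattering length.
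\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Bright matter-wave solitons were first produced by making the interactions in a ${}^7$Li Bose-Einstein condensate (BEC) attractive \cite{Khay,Stre}. In Ref.~\cite{Stre} they appeared as a train, whose members repel their neighbors and are held together by the trap. Without a trap, the only stationary localized states of the focusing nonlinear Schr\"odinger equation (NLSE) are single solitons. A self-bound train needs a second force.

Impurities in a BEC offer another route, since they can bind to the deformation that they create in the host \cite{Sacha,Brud}. Boudjem\^aa \cite{Boudj} studied this at finite temperature with the time-dependent Hartree-Fock-Bogoliubov (TDHFB) equations. Using the Thomas-Fermi approximation and weak impurity-boson coupling, he reduced them to an NLSE for the impurity. That equation has bright solitons when the anomalous density is large, $\beta>2$ in the notation below. His simulations showed trains after a sudden increase of the coupling.

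For the unreduced condensate-impurity equations, there are existence theorems for traveling waves that branch off a dark soliton \cite{Maris} and for constrained energy minimizers \cite{Alh,Lopez}. Trains have also been studied for strongly correlated impurities \cite{Hiy}. The closest results on stationary trains concern a linearized host, whose equations are those of quadratic and nonlocal optical media \cite{Sacha,Nik}. There the positive soliton is unique \cite{Lopes,Chen}, and states with several peaks were found numerically \cite{Mih,YCM,Xu}. Yew, Champneys and McKenna \cite{YCM} located their existence interval by numerical continuation, and Yew \cite{Yew} proved existence near one end of it. We know of no published determination of the existence range of trains in a nonlinear host.

In this paper we determine that range, for every number of solitons and every coupling. We first show that single bright solitons do not require $\beta>2$. We then prove that trains exist exactly above an explicit binding energy, which does not depend on the number of solitons or on the depletion of the condensate. Finally we bound, from above and below, the number of solitons that a given number of impurities can form.

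Section \ref{form} sets up the model and describes the shape of its localized states. Section \ref{single} introduces a variational problem and applies it to single solitons. Section \ref{train} treats trains, and Sec.~\ref{concl} concludes.

\section{Formalism}\label{form}

We start from the condensate and impurity equations of Ref.~\cite{Boudj}, in a quasi-1D geometry without axial trap:
\begin{subequations}\label{td}
\begin{align}
i\hbar\dot\Phi_B&=\Big[-\frac{\hbar^2\partial_x^2}{2m_B}+g_B(\beta n_B+2\tilde n+\gamma n_I)\Big]\Phi_B,\\
i\hbar\dot\Phi_I&=\Big[-\frac{\hbar^2\partial_x^2}{2m_I}+g_{IB}(n_B+\tilde n)\Big]\Phi_I .
\end{align}
\end{subequations}
Here $n_B=|\Phi_B|^2$, $n_I=|\Phi_I|^2$, $\tilde n$ is the noncondensed density, $g_B>0$, and $\gamma=g_{IB}/g_B\neq0$. The anomalous density $\tilde m$ enters through $\beta=1+\tilde m/\Phi_B^2$, which is treated as a constant, as in Ref.~\cite{Boudj}. We write $\alpha=m_B/m_I$ and $n_0$ for the value of $n_B$ at infinity. The symbol $\delta$ in front of a density denotes its deviation from the value at infinity.

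We consider two closures for $\tilde n$.

(a) \emph{Static cloud:} $\delta\tilde n=0$, with any $\beta>0$.

(b) \emph{Responding cloud:} $\beta>1$, and $\tilde m$ obeys the Thomas-Fermi relation of Ref.~\cite{Boudj}. This says that $2G\tilde m+2(n_B+\tilde n)+\gamma n_I$ is constant, with $G=\beta/[4(\beta-1)]$. As in that work, we set $\delta\tilde n=\delta\tilde m$.

Both closures have the form
\begin{equation}
\delta\tilde n=-\eta\,(\delta n_B+\gamma n_I/2),
\end{equation}
with $\eta=0$ in (a) and $\eta=1/(1+G)=4(\beta-1)/(5\beta-4)$ in (b). Up to constants, the condensate then feels the potential $U\delta n_B+gn_I$ and the impurity feels $g\,\delta n_B-g_In_I$, where
\begin{equation}
U=(\beta-2\eta)g_B,\quad g=(1-\eta)g_{IB},\quad g_I=\tfrac12\eta\gamma^2g_B .
\end{equation}
In both cases $U>0$ and $\eta<1$. Indeed, in (b) one has $\beta-2\eta=(5\beta^2-12\beta+8)/(5\beta-4)$, and the numerator has no real root.

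Dropping the kinetic energy of the condensate would give an NLSE with nonlinear term $-(g^2/U+g_I)n_I$, which is attractive for every $\beta$. The change of sign at $\beta=2$ in Ref.~\cite{Boudj} arises because $n_B+\tilde n$ is held fixed there while $n_B$ and $\tilde m$ are solved for. We do not make this reduction.

Consider a stationary state in a host at rest, with impurity binding energy $E_b>0$. Both currents vanish, so both profiles can be taken real. We measure $x$ in units of $\xi=\hbar/\sqrt{2m_BUn_0}$ and define
\begin{equation}\label{par}
\epsilon=\frac{\alpha U}{g},\qquad c=\frac{g_IU}{g^2},\qquad \kappa^2=\frac{E_b}{\alpha Un_0}.
\end{equation}
Write $n_B=n_0u^2$ and $n_I=(\alpha U^2n_0/g^2)\phi^2$, and put
\begin{equation}
u=1-\epsilon q,\qquad W=q(1+u),
\end{equation}
so that $u^2=1-\epsilon W$. Equations (\ref{td}) become
\begin{subequations}\label{st}
\begin{align}
q''&=u\,(W-\phi^2),\label{st1}\\
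\phi''&=(\kappa^2-W-c\phi^2)\,\phi .\label{st2}
\end{align}
\end{subequations}
The impurity number $N_I$ fixes the norm
\begin{equation}\label{norm}
M=\int\phi^2dx=\frac{g^2N_I}{\alpha U^2n_0\xi},
\end{equation}
and the energy, in units of $\epsilon^2Un_0^2\xi$, is
\begin{equation}\label{en}
E=\int\Big(q'^2+\tfrac12W^2+\phi'^2-W\phi^2-\tfrac c2\phi^4\Big)dx .
\end{equation}
Repulsive coupling means $\epsilon>0$. A static cloud has $c=0$, and a responding cloud has $c>0$. From here on no approximation is made, and $\epsilon\in\mathbb R$, $c\geq0$, $\kappa>0$ are arbitrary.

A \emph{localized state} is a real solution of Eqs.~(\ref{st}) with $q,\phi\in H^1(\mathbb R)$, $\phi\not\equiv0$ and $u>0$. The last condition says that the condensate has no node. Such a solution is smooth, and $q,q',\phi,\phi'$ vanish at infinity. Since $W'=2uq'$, it has the first integral
\begin{equation}\label{fi}
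K\equiv\tfrac12W^2-q'^2=\phi'^2+(W-\kappa^2)\phi^2+\tfrac c2\phi^4 .
\end{equation}
We shall also use $P=q'/u$ and $R=\phi'/\phi$, which satisfy
\begin{subequations}\label{ric}
\begin{align}
W'&=2u^2P,\qquad P'=\epsilon P^2+W-\phi^2,\label{ric1}\\
R'&=\kappa^2-W-c\phi^2-R^2 .\label{ric2}
\end{align}
\end{subequations}

Localized states have three general properties.

First, Eq.~(\ref{st1}) reads $-q''+u(1+u)q=u\phi^2$. The maximum principle gives $q>0$, and hence $W>0$.

Second, Eq.~(\ref{st2}) has a decaying solution only if $W+c\phi^2>\kappa^2$ somewhere. As $\epsilon W<1$, this forces $\epsilon\kappa^2<1$ when $c=0$. We call $\kappa$ \emph{admissible} if $c>0$ or $\epsilon\kappa^2<1$. There are no localized states for other $\kappa$.

Third, $K>0$ everywhere. Otherwise $K$, which vanishes at infinity, would have a minimum with $K\le0$. At that point $K'=W'\phi^2=0$. If $W'=0$ then $K=W^2/2>0$, and if $\phi=0$ then $K=\phi'^2>0$, a contradiction in both cases. Equations (\ref{fi}) and (\ref{ric2}) now give
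\begin{equation}\label{conc}
R'=-K/\phi^2-c\phi^2/2<0\qquad(\phi\ne0).
\end{equation}
The zeros of $\phi$ are simple, and they are finite in number because $W+c\phi^2\to0$. By Eq.~(\ref{conc}), $\phi^2$ has exactly one peak on each nodal interval.

Every localized state is therefore a row of $N\geq1$ density peaks, separated by $N-1$ nodes and alternating in sign. We call it an \emph{$N$-soliton}, and a \emph{train} when $N\ge2$. In particular, there are no in-phase trains.

\section{Single solitons}\label{single}

We look for the cheapest deformation of the host that holds $N$ impurity levels at or below $-\kappa^2$. We set this up for all $N$, since it also produces the trains. The compactness argument follows Lions \cite{Lions}. Frank, Gontier and Lewin \cite{FGL} used a related optimization over several eigenvalues, with binding by exponentially small tails, for Lieb-Thirring inequalities.

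For $z=(q,Y)\in H^1\times L^2$ define
\begin{gather}
H[z]=\int\big(q'^2+\tfrac12W^2+\tfrac12Y^2\big)dx,\\
h_z=-\partial_x^2-A_z,\qquad A_z=W+\sqrt c\,Y .
\end{gather}
The auxiliary field $Y$ will generate the term $c\phi^2$. Let $\lambda_N(z)\le0$ be the $N$th min-max value of $h_z$. When negative, it is a simple isolated eigenvalue, and its eigenfunction has $N-1$ zeros \cite{Teschl}. Set
\begin{equation}\label{IN}
I_N(\kappa)=\inf\{H[z]:\ \lambda_N(z)\le-\kappa^2\}.
\end{equation}
This is finite exactly for admissible $\kappa$, because a wide plateau with $A_z>\kappa^2$ is available exactly then. We assume below that $\kappa$ is admissible.

Replacing $u$ by $|u|$, and then $q$ and $Y$ by their positive parts, does not increase $H$ and does not decrease $A_z$. We may thus restrict Eq.~(\ref{IN}) to the set $X_+$ where $q,u,Y\ge0$. On $X_+$, $W$ increases with $q$ and $W\geq q$, so $H$ controls the norm of $z$.

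For $\|f\|_2=1$ one has
\begin{equation}\label{gn}
\int A_zf^2dx\le\|A_z\|_2\|f'\|_2^{1/2},\quad \|A_z\|_2^2\le2(1+c)H .
\end{equation}
Hence $\lambda_1\ge-CH^{2/3}$. Moreover, if $H[z]\le H_0$ and $\langle f,h_zf\rangle\le-\kappa^2/2$, then
\begin{equation}\label{kin}
a\le\|f'\|_2^2\le a^{-1},
\end{equation}
where $a>0$ depends only on $\kappa$, $c$ and $H_0$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $H[z]\le H_0$ and $\lambda_N(z)\le-\kappa^2+\delta$ with $\delta\geq0$ small enough, then $I_N(\kappa)\le(1+C\delta)H[z]$. The constant and the allowed range of $\delta$ depend only on $\kappa,c,H_0$.}

\emph{Proof.} Dilate $z(x)\to z(x/t)$ with $t\geq1$. This multiplies $H$ by at most $t$. Dilate in the same way any normalized $f$ in the span of the first $N$ eigenfunctions. Its kinetic energy is multiplied by $t^{-2}$ and its potential energy is unchanged. By Eq.~(\ref{kin}), the choice $t^{-2}=1-\delta/a$ lowers its energy by at least $\delta$. The min-max principle gives the claim. $\square$

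\medskip\noindent\textbf{Lemma 2.} \emph{$I_N$ is attained if}
\begin{equation}\label{bind}
I_N<I_\ell+I_{N-\ell}\qquad\text{for all }1\le\ell<N .
\end{equation}

\emph{Proof.} Let $z_j\in X_+$ be a minimizing sequence, and write $A_j=A_{z_j}$. Summing the Sobolev inequality over unit intervals gives
\[
\int A_jf^2dx\le C\|f\|_{H^1}^2\,\sup_y\int_y^{y+1}A_j\,dx .
\]
Apply this to the ground state of $h_{z_j}$ and use Eq.~(\ref{kin}). The supremum is then bounded away from zero. After translating and passing to a subsequence, $z_j$ converges weakly to some $z\in X_+$ with $z\ne0$, and $q_j\to q$ locally uniformly.

Let $\ell$ be the number of eigenvalues of $h_z$ in $(-\infty,-\kappa^2]$. If $\ell\ge N$, then $z$ is a minimizer by weak lower semicontinuity. Suppose that $\ell<N$.

On a bounded interval $A_j\to A_z$ weakly in $L^2$, and $H^1$ embeds compactly in $L^4$. We can therefore let $L_j\to\infty$ so slowly that
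\[
\Big|\int(A_j-A_z)f^2dx\Big|\le o(1)\|f\|_{H^1}^2
\]
for all $f$ supported in $|x|\le4L_j$. Take a smooth $\zeta$ with values in $[0,1]$ that vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Put $\hat z_j=\zeta(x/L_j)z_j$. The cutoff costs $O(1/L_j)$ in $H$, so lower semicontinuity on bounded intervals gives
\begin{equation}\label{split}
H[z]+\limsup_jH[\hat z_j]\le I_N .
\end{equation}

Choose $\chi_1^2+\chi_2^2=1$, with $\chi_1=0$ for $|x|\ge4L_j$, $\chi_2=0$ for $|x|\le2L_j$, and derivatives $O(1/L_j)$. Let $f$ be normalized and lie in the span of the first $N$ eigenfunctions of $h_{z_j}$. The identity $\sum_i(\chi_if)'^2=f'^2+f^2\sum_i\chi_i'^2$ and Eq.~(\ref{kin}) give, uniformly in $f$,
\[
\langle\chi_1f,h_z\chi_1f\rangle+\langle\chi_2f,h_{\hat z_j}\chi_2f\rangle\le-\kappa^2+o(1).
\]
The map $f\mapsto(\chi_1f,\chi_2f)$ is an isometry. Thus $h_z\oplus h_{\hat z_j}$ has at least $N$ eigenvalues below $-\kappa^2+o(1)$. For large $j$ only $\ell$ of them come from $h_z$, so $\lambda_{N-\ell}(\hat z_j)\le-\kappa^2+o(1)$.

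Lemma 1 and Eq.~(\ref{split}) now yield $I_N\ge H[z]+I_{N-\ell}$. For $\ell=0$ this contradicts $H[z]>0$. For $\ell\ge1$ we have $H[z]\ge I_\ell$, which contradicts Eq.~(\ref{bind}). $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{A minimizer $z\in X_+$ of $I_N(\kappa)$ gives an $N$-soliton with this $\kappa$, and $A_z=W+c\phi^2$.}

\emph{Proof.} We have $\lambda_N(z)=-\kappa^2$, since otherwise $tz$ with $t$ slightly below $1$ would do better. Let $f$ be the normalized eigenfunction. The eigenvalue is simple and isolated, so it depends smoothly on $z$, with
\[
\delta\lambda_N=-\int(2u\,\delta q+\sqrt c\,\delta Y)f^2dx .
\]
This derivative is not zero. Since $z$ minimizes over all of $H^1\times L^2$, there is a multiplier $\Lambda$ with
\begin{equation}\label{EL}
-q''+uW=\Lambda uf^2,\qquad Y=\Lambda\sqrt c\,f^2 .
\end{equation}
If $\Lambda\le0$, then $Y=0$, and multiplying the first equation by $q$ and integrating gives $q=0$. Hence $\Lambda>0$, and $\phi=\sqrt\Lambda f$ solves Eqs.~(\ref{st}) and has $N-1$ zeros. Finally, $u\ge0$ solves the linear equation $u''=-\epsilon(W-\phi^2)u$. A zero of $u$ would be a double zero and would force $u\equiv0$. Thus $u>0$. $\square$

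\medskip
To prescribe the impurity number instead of $\kappa$, we use
\begin{equation}
F_N(M)=\inf_z\{H[z]+M\lambda_N(z)\}.
\end{equation}

\noindent\textbf{Lemma 4.} \emph{Let $\kappa_0\geq0$. Suppose that $F_N(M)<-M\kappa_0^2$ and that $I_N(\kappa)$ is attained for all admissible $\kappa>\kappa_0$. Then $F_N(M)$ is attained by an $N$-soliton of norm $M$.}

\emph{Proof.} Since $\lambda_N\ge-CH^{2/3}$, $H$ is bounded along a minimizing sequence. Along a subsequence $\lambda_N\to-\kappa^2$, and $\kappa>\kappa_0$ because $H\ge0$. Lemma 1 gives $I_N(\kappa)-M\kappa^2\le F_N(M)$, so $\kappa$ is admissible. A minimizer of $I_N(\kappa)$ then minimizes $H+M\lambda_N$, and it satisfies Eq.~(\ref{EL}) with $\Lambda=M$. $\square$

\medskip\noindent\textbf{Theorem 1.} \emph{A single soliton exists for every admissible $\kappa$. For every $M>0$, the minimum of $E$ at norm $M$ is attained by a single soliton. If $c=0$, the single soliton with given $\kappa$ is even about its center and is unique up to translation and sign.}

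\emph{Proof.} Condition (\ref{bind}) is empty for $N=1$, so Lemmas 2 and 3 give the first claim.

Minimizing $H+\langle\phi,h_z\phi\rangle$ over $Y$ gives $E$. Hence $F_1(M)$ is the infimum of $E$ at norm $M$. The trial state $W=2k^2\,\mathrm{sech}^2kx$, $Y=0$ has $\lambda_1=-k^2$ and $H=O(k^3)$ for small $k$. Thus $F_1(M)<0$, and Lemma 4 applies with $\kappa_0=0$.

Now let $c=0$. Put $\theta=-\epsilon^{-1}\ln u$, or $\theta=q$ if $\epsilon=0$. Then $\theta'=P$, and $W$ is an increasing function of $\theta$. For two solitons with the same $\kappa$ and $\phi_1,\phi_2>0$, define
\[
\Delta=(\theta_1-\theta_2,\ P_1-P_2,\ \ln\phi_2-\ln\phi_1,\ R_2-R_1).
\]
By Eqs.~(\ref{ric}), $\Delta_1'=\Delta_2$, $\Delta_3'=\Delta_4$, and
\begin{align*}
\Delta_2'&=\epsilon(P_1+P_2)\Delta_2+(W_1-W_2)+(\phi_2^2-\phi_1^2),\\
\Delta_4'&=-(R_1+R_2)\Delta_4+(W_1-W_2).
\end{align*}
Here $W_1-W_2$ and $\phi_2^2-\phi_1^2$ are positive multiples of $\Delta_1$ and $\Delta_3$. This is a linear system with nonnegative off-diagonal coefficients. If all components of $\Delta$ are nonnegative at $x=0$, they therefore stay nonnegative for $x>0$. Then $\Delta_1\geq0$ is nondecreasing and tends to zero, so it vanishes, and the two solitons coincide.

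Place a maximum of $W$ at $x=0$ and compare a soliton with its mirror image. At $x=0$ only $\Delta_4$ can be nonzero, and we can label the two so that $\Delta_4\geq0$. Hence the soliton is even.

At its center, Eq.~(\ref{fi}) gives $\phi^2=W^2/[2(W-\kappa^2)]$, and $P'\le0$ gives $\phi^2\ge W$. Thus $\kappa^2<W(0)\le2\kappa^2$. On this interval $\phi(0)^2$ is a decreasing function of $W(0)$. Any two centered solitons can therefore be labeled so that $\Delta(0)\ge0$, and they coincide. $\square$

\medskip
Bright solitons thus occur for every $\beta$ allowed by either closure, including the range $1<\beta<2$ for which Ref.~\cite{Boudj} predicts dark ones. They need neither strong anomalous correlations nor weak coupling.

\section{Soliton trains}\label{train}

Two solitons of opposite sign at a large distance $d$ repel through the overlap of $\phi$, which is of order $e^{-\kappa d}$. They attract through the host, whose deformation heals at the rate $\sqrt2$. This competition is familiar in nonlocal media \cite{Ras}, and a long-range attraction is also what binds nodal solutions of the Choquard equation \cite{GVS}. It suggests a threshold at $\kappa^2=2$, but says nothing about closely packed solitons or a strongly depleted condensate. The threshold is nevertheless exact.

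\medskip\noindent\textbf{Theorem 2.} \emph{Let $\epsilon\in\mathbb R$, $c\ge0$ and $N\ge2$. An $N$-soliton exists if and only if $\kappa$ is admissible and $\kappa^2>2$.}

\medskip
\emph{Proof of necessity.} We already know that $\kappa$ must be admissible. Suppose that $\kappa^2\le2$ and that a localized state has a node $x_0$. Reflection about $x_0$ reverses the sign of $P$, so we may assume $P(x_0)\ge0$. Let $x_1\leq\infty$ be the next node, and choose the sign so that $\phi>0$ on $(x_0,x_1)$. We claim that
\begin{equation}\label{barrier}
B\equiv P-\sqrt2\,\phi>0\qquad\text{on }(x_0,x_1).
\end{equation}

Put $s=1-2\epsilon$ and $D=P^2-2\phi^2=(P+\sqrt2\phi)B$. Using $q'=uP$ and $u^2=1-\epsilon W$, we rewrite Eqs.~(\ref{ric1}) and (\ref{fi}) as
\begin{align}
P'&=W-s\phi^2+\epsilon D,\label{e1}\\
2\phi'^2&=W^2-2sW\phi^2-2(2-\kappa^2)\phi^2\nonumber\\
&\quad-c\phi^4-2u^2D .\label{e2}
\end{align}
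Square the first equation and subtract the second. All terms containing $W$ cancel, and we are left with
\begin{gather}
(P'+\sqrt2\phi')\,B'=S+(2-2\epsilon s\phi^2+\epsilon^2D)\,D,\label{key}\\
S=(s^2+c)\phi^4+2(2-\kappa^2)\phi^2 .\nonumber
\end{gather}
We have $S>0$ wherever $\phi\ne0$. The only possible exception, $c=0$, $\epsilon=1/2$, $\kappa^2=2$, is not admissible.

We first check that $B>0$ just to the right of $x_0$. This is clear if $P(x_0)>0$. If $P(x_0)=0$, then Eqs.~(\ref{e1}) and (\ref{e2}) give $P'=\sqrt2\phi'=W>0$ at $x_0$. Near $x_0$, Eq.~(\ref{key}) then takes the form
\[
B'=b(x)B+\frac{S}{P'+\sqrt2\phi'},
\]
with $b$ continuous and a positive denominator. Since $B(x_0)=0$, the claim follows near $x_0$.

Suppose next that $B$ has a first zero in $(x_0,x_1)$. There $D=0$ and $B'\le0$. Equation (\ref{e2}) gives $W\ge2s\phi^2$, so $P'=W-s\phi^2\ge W/2>0$. Equation (\ref{key}) gives $P'^2>2\phi'^2$. Hence $B'=P'-\sqrt2\phi'>0$, a contradiction. This proves Eq.~(\ref{barrier}).

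If $x_1$ is finite, then $P(x_1)\ge0$, and the argument repeats on the next nodal interval. Thus $P\ge0$ for all $x\geq x_0$, and $W$ is nondecreasing there. This is impossible, because $W(x_0)>0$ and $W\to0$.

\medskip
\emph{Proof of sufficiency.} Let $\kappa^2>2$ be admissible. We show by induction on $N$ that $I_N$ is attained; Lemma 3 then gives the train. The case $N=1$ is known. By Lemma 2 it is enough to prove Eq.~(\ref{bind}), given minimizers $z_1$ and $z_2$ of $I_\ell$ and $I_{N-\ell}$.

Fix rates $\sqrt2<k<k'<\kappa$. By Lemma 3, each $q_i$ is positive and satisfies $q_i''\le u_i(1+u_i)q_i\le k^2q_i$ for large $|x|$. Comparison with an exponential gives
\begin{equation}\label{tail}
q_i(x)\ge a_1e^{-k|x|},\qquad a_1>0 .
\end{equation}
The potentials $A_{z_i}$ are bounded and vanish at infinity. Hence every eigenfunction of $h_{z_i}$ with eigenvalue at most $-\kappa^2$ is $O(e^{-k'|x|})$, and so is its derivative.

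Let $z_\vee$ and $z_\wedge$ be the componentwise maximum and minimum of $z_1(x+d)$ and $z_2(x-d)$. Then
\[
H[z_\vee]+H[z_\wedge]=I_\ell+I_{N-\ell}.
\]
By Eq.~(\ref{tail}), the interval $|x|\le1$ alone contributes at least $a_2e^{-2kd}$ to $H[z_\wedge]$, with $a_2>0$. Therefore
\begin{equation}\label{gain}
H[z_\vee]\le I_\ell+I_{N-\ell}-a_2e^{-2kd}.
\end{equation}

The well $A_{z_\vee}$ is everywhere at least as deep as each of the two shifted wells. Take the first $\ell$ eigenfunctions of the left well and cut them off smoothly between $x=-1$ and $x=0$. Take the first $N-\ell$ eigenfunctions of the right well and cut them off between $x=1$ and $x=0$. The cutoffs change all scalar products and energy matrix elements by $O(e^{-2k'd})$, and the two families have disjoint supports. The min-max principle gives
\[
\lambda_N(z_\vee)\le-\kappa^2+Ce^{-2k'd}.
\]
Lemma 1 and Eq.~(\ref{gain}) now yield
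\[
I_N\le\big(1+C'e^{-2k'd}\big)\big(I_\ell+I_{N-\ell}-a_2e^{-2kd}\big).
\]
Since $k'>k$, the right-hand side is less than $I_\ell+I_{N-\ell}$ for large $d$. $\square$

\medskip
In physical units the threshold is
\begin{equation}\label{Eb}
E_b>2\,\frac{m_B}{m_I}\,Un_0 .
\end{equation}
With attractive coupling, or with a responding cloud, every binding energy is admissible, and trains of all lengths exist for every $g_{IB}\neq0$. With a static cloud and repulsive coupling, the existence range is $2\alpha\beta g_Bn_0<E_b<g_{IB}n_0$. It is nonempty if and only if
\begin{equation}\label{crit}
m_Ig_{IB}>2\beta\,m_Bg_B .
\end{equation}
When this inequality fails, the soliton of Theorem 1 is the only localized state at each admissible binding energy. For the ${}^{85}$Rb-${}^{23}$Na parameters of Ref.~\cite{Boudj}, $\gamma=16.7/3.4$ and $\alpha=23/85$, so Eq.~(\ref{crit}) requires $\beta<\gamma/2\alpha\approx9.1$. In this closure a large $\beta$ hinders trains, because it makes the host stiffer.

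The limit $\epsilon=c=0$ is the linearized host. With $y=\kappa x$, $v=2q/\kappa^2$ and $w=2\phi/\kappa^2$, Eqs.~(\ref{st}) become the second-harmonic system
\[
w_{yy}-w+wv=0,\qquad v_{yy}-\sigma v+w^2/2=0,
\]
where $\sigma=2/\kappa^2$. Theorem 2 shows that, for each $N\geq2$, states with $N$ peaks exist exactly for $\sigma<1$. This is the interval found numerically in Ref.~\cite{YCM}.

We turn to the number of solitons that a given number of impurities can form.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\epsilon>0$ and $N\ge2$. Every $N$-soliton has $M>2\sqrt2\,N/(1+c)$. If $\epsilon\le1/12$, there is an $N$-soliton of norm $M$ for every $M>108N/5$.}

\emph{Proof.} Integrating the equation for $P$ in (\ref{ric1}) gives $M=\int(W+\epsilon P^2)dx\ge\int W\,dx$. On each nodal interval $R$ decreases through the whole range $(-\kappa,\kappa)$, since it diverges at the nodes and tends to $\mp\kappa$ as $x\to\pm\infty$. Where $|R|<\kappa$, Eq.~(\ref{ric2}) gives $-R'<W+c\phi^2$. Hence
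\[
2\kappa N<\int(W+c\phi^2)\,dx\le(1+c)M .
\]
The first claim follows from $\kappa>\sqrt2$.

For the second, take $W=6\,\mathrm{sech}^2x$ and $Y=0$. This well has $\lambda_1=-4$, and $u^2\ge1/2$ when $\epsilon\le1/12$. Since $q'=W'/2u$,
\[
I_1(2)\le\int\tfrac12\big(W'^2+W^2\big)dx=\frac{96}{5}+24=\frac{216}{5}.
\]
Equation (\ref{bind}), proved above, gives $I_N(2)\le NI_1(2)$. Thus $F_N(M)\le216N/5-4M$, which is less than $-2M$ for $M>108N/5$. Lemma 4 applies with $\kappa_0=\sqrt2$. $\square$

\medskip
For $0<\epsilon\le1/12$ and $M>216/5$, the largest number of solitons in a stationary train therefore obeys
\begin{equation}\label{count}
\frac{5M}{108}-1\le N_{\max}<\frac{(1+c)M}{2\sqrt2}.
\end{equation}
In quasi-1D, $g_{IB}$ is proportional to the scattering length $a_{IB}$. By Eqs.~(\ref{par}) and (\ref{norm}), $\epsilon\propto1/a_{IB}$ and $M\propto N_Ia_{IB}^2$, while $c$ depends only on $\beta$. Hence $N_{\max}$ is of order $N_Ia_{IB}^2$ at strong repulsion. The linear law reported in Ref.~\cite{Boudj} refers to a different quantity, the number of peaks seen after a quench.

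\section{Conclusion}\label{concl}

We have found the exact existence range of stationary bright solitons and soliton trains in the impurity component of a quasi-1D mixture, without linearizing the condensate or neglecting its kinetic energy. Single solitons exist at every coupling and impurity number, with no threshold on the anomalous density. Every other localized state is a train of alternating signs. Trains of all lengths appear together at the binding energy (\ref{Eb}), and there are none at or below it. For a static cloud and repulsive coupling, this gives the criterion (\ref{crit}) on the masses and couplings alone.

These results are exact for Eqs.~(\ref{st}), that is, for the two closures of Sec.~\ref{form} with a nodeless condensate and no axial trap. They are not statements about the full TDHFB dynamics, and closure (b) is physical only while it keeps $\tilde n$ nonnegative. We have not proved that the trains are unique or dynamically stable, or that a quench produces them. The constants in Eq.~(\ref{count}) are not claimed to be optimal.

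\end{document}
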